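\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage{tikz-cd}
\usepackage{hyperref}
\hypersetup{hidelinks}

\sectionfont{\scshape\centering\fontsize{12}{14}\selectfont}
\subsectionfont{\scshape\fontsize{12}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Spm}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}

\title{\large \bf Grothendieck duality for dagger analytic geometry\\ via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Soor's Grothendieck duality theorem for dagger analytic varieties. The diagonal provides a candidate for the unit of the duality adjunction. We show that it is a unit using the fact that restriction from a polydisk to a smaller polydisk is trace-class. The same argument identifies the dualizing object with the shifted bundle of volume forms.
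\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Soo23}, Soor attaches to each dagger analytic variety $X$ a stable $\infty$-category $\QCoh(X)$ built from Ind-Banach modules, and to each morphism $f$ a compactly supported pushforward $f_!$ with right adjoint $f^!$. The purpose of this article is to give a simpler proof of the duality theorem in which that work culminates. All definitions are recalled below.

\begin{thm}[{\cite[Theorem 1.4]{Soo23}}]\label{thm:main}
Let $f:X\to Y$ be a morphism of dagger analytic varieties.
\begin{enumerate}[(i)]
\item If $f$ is the projection $\mathring{\mathbb D}^n_K\times Y\to Y$ from the open polydisk, then $f^!\simeq f^*[n]$.
\item If $f$ is \'etale, exhaustible and partially proper, then $f^!\simeq f^*$ canonically.
\item If $f$ is smooth, exhaustible and partially proper, then the canonical morphism $f^!1_Y\otimes f^*\to f^!$ is an equivalence.
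\end{enumerate}
In all three cases $f^!$ commutes with restrictions.
\end{thm}

The original proof follows Clausen and Scholze \cite[Lectures XII--XIII]{CS} in building up from special cases. Part (i) is a calculation with Laurent series, resting on an excision theorem. Part (ii) uses excision again, the trace of a finite \'etale algebra, and the local structure of \'etale morphisms of Berkovich spaces. Part (iii) is deduced from these by means of a theorem of Ducros, which provides partially proper \'etale coordinates, and a theorem on the composition of the functors $f_!$. More recently Soor \cite{Soo26} has proved duality for derived rigid spaces and identified $f^!1_Y$, remarking that the method adapts to dagger spaces. That proof uses a six-functor formalism, structure theorems for partially proper \'etale and smooth morphisms, and deformation to the normal cone. For the solid theory see \cite{RC}.

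We use none of these tools, and we treat the three cases together.

\begin{thm}[cf.\ Theorem \ref{thm:duality}]\label{thm:intro2}
Let $f:X\to Y$ be smooth of relative dimension $d$, exhaustible and partially proper, and let $\omega_{X/Y}=\bigwedge^d\Omega^1_{X/Y}$. There is a canonical equivalence $f^!\simeq\omega_{X/Y}[d]\otimes f^*$, compatible with smooth base change and with tensoring by objects of $\QCoh(Y)$.
\end{thm}

Here is the argument. The structure sheaf of the diagonal is perfect, and its dual is $D=\omega_{X/Y}^{-1}[-d]$ placed on the diagonal. This yields a global morphism $D\otimes M\to f^*f_!M$. We have to show that
\begin{equation}\label{eq:intro}
\Hom_Y(f_!M,N)\to\Hom_X(D\otimes M,f^*N)
\end{equation}
is an equivalence. Locally $Y=\Spm(B)$ and $X=\Spm(A)$ is closed in a unit polydisk over $Y$. Write $A_s$ for the algebra of the part of $X$ of radius at most $s$. Partial properness lets us assume that $M$ is an $A_r$-module with $r<1$. Then, for \emph{every} $s\in(r,1]$, the morphism \eqref{eq:intro} is obtained by restricting
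\begin{equation}\label{eq:introlambda}
A_s\otimes_B\iHom_B(M,N)\to\iHom_B(M,A_s\otimes_BN)
\end{equation}
to the diagonal. On the other hand, shrinking a polydisk is a trace-class operation, and this forces \eqref{eq:introlambda} to become an equivalence in the colimit over a decreasing sequence of radii. So \eqref{eq:intro} is an equivalence. The passage from an affinoid to all of $X$ is a second application of the same local statement, to an open immersion. At no point do we construct a residue or a trace.

Both ingredients have a history. Finding the dualizing object on the diagonal is Verdier's idea \cite{Ver}, and the bimodule identity that we use is Van den Bergh's \cite{VdB}. For schemes, duality has been developed from the diagonal in \cite{AILN,Nee,Jia}. The closest of these to our approach is the work of Jiang \cite{Jia}, who defines $f^!$ through the diagonal and proves the adjunction on objects with proper support. The analogue for smooth proper dg algebras is in \cite{Shk}. Shrinking the radius is the method of the finiteness theorems of Cartan--Serre and Kiehl \cite{CaSe,Kie}, and we take the formal treatment of trace-class maps from \cite[Lecture VIII]{CS}. What we contribute is the combination of the two in \S\ref{sec:duality}.

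From \cite{Soo23} we take only definitions. The foundational statements that we need are reproved in \S\ref{sec:qcoh} and \S\ref{sec:supports}, and we claim no novelty for them. Besides \cite{Soo23}, their models are \cite[Theorem 5.7]{BBB}, \cite[Proposition 10.5]{Sch} and \cite[Lemma 2.4.16]{Man}.

\section{Quasicoherent sheaves}\label{sec:qcoh}

Fix a complete extension $K$ of $\mathbb Q_p$. A \emph{variety} is a dagger analytic variety over $K$ in the sense of \cite{GK}, with its strong G-topology. Radii are taken in the dense subgroup $\sqrt{|K^\times|}$ of $\mathbb R_{>0}$. For variables $T=(T_1,\dots,T_n)$ put
\[
W(s):=K\langle T/s\rangle^\dagger=\varinjlim_{\varrho>s}K\langle T/\varrho\rangle .
\]
A dagger algebra is a quotient of some $W(1)$. It is Noetherian, and it is functorially an Ind-Banach algebra which is a countable increasing union of Banach spaces \cite{GK,BBB}. Recall that smooth morphisms are flat with regular fibers, include the open immersions, and are stable under composition and base change.

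Let $\mathcal D$ be the derived $\infty$-category of $\mathsf{IndBan}_K$, with the usual cutoff on cardinalities. It is stable and presentably symmetric monoidal. Strictly exact complexes vanish in $\mathcal D$, filtered colimits in $\mathsf{IndBan}_K$ remain colimits in $\mathcal D$, and Banach spaces with an orthogonal basis are projective and flat \cite{Schn,Kel}. Thus tensoring with such a space, or with $W(s)$, need not be derived, and $B\otimes_KW(s)=B\langle T/s\rangle^\dagger$ for every dagger algebra $B$. One defines
\[
\QCoh(\Spm(A)):=\operatorname{Mod}_A(\mathcal D),\qquad
\QCoh(X):=\varprojlim_{\Spm(A)\to X}\QCoh(\Spm(A)).
\]
A morphism $f$ gives a symmetric monoidal functor $f^*$ with right adjoint $f_*$.

All functors are derived. We write $\otimes$ for the completed tensor product, $1$ for its unit, $\Hom$ for mapping spectra and $\iHom$ for internal Homs. An \emph{$A$-module} is an object of $\QCoh(\Spm(A))$. It is \emph{perfect} if it lies in the thick subcategory generated by $A$. The pushout of dagger algebras is written $\otimes^\dagger$.

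\begin{lem}\label{lem:algebra}
\begin{enumerate}[(i)]
\item Consider a complex in $\mathsf{IndBan}_K$ whose terms are countable increasing unions of Banach spaces. If the underlying complex of vector spaces is exact, then the complex vanishes in $\mathcal D$.
\item Let $B\to A$ and $B\to C$ be morphisms of dagger algebras, the first of them smooth. Then $A\otimes_BC\simeq A\otimes^\dagger_BC$.
\item Let $P\to A$ be a surjection of smooth dagger $B$-algebras. Then its kernel $J$ is locally generated by a regular sequence, and $A$ is a perfect $P$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(i): The kernels of the differentials are again such unions. So it suffices to show that a surjection $E=\bigcup E_m\to F=\bigcup F_k$ is a strict epimorphism. For fixed $k$, the images of the Banach spaces $E_m\times_FF_k$ cover $F_k$. By Baire's theorem and the open mapping theorem, one of these spaces maps onto $F_k$ by a strict epimorphism. As $k$ is arbitrary, the claim follows.

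(ii): Write $C=B\langle T\rangle^\dagger/I$ and resolve it by finite free $B\langle T\rangle^\dagger$-modules. By (i) this is also a resolution in $\mathcal D$. Applying $A\otimes_B-$ replaces each copy of $B\otimes_KW(1)$ by $A\otimes_KW(1)$. The morphism $B\langle T\rangle^\dagger\to A\langle T\rangle^\dagger$ is smooth, hence flat, so the new complex resolves $A\langle T\rangle^\dagger/IA\langle T\rangle^\dagger=A\otimes_B^\dagger C$. Apply (i) again.

(iii): Let $\mathfrak m\supseteq J$ be a maximal ideal of $P$, lying over $\mathfrak n\subset B$. Since $A$ is flat over $B$, the kernel of $P_{\mathfrak m}/\mathfrak nP_{\mathfrak m}\to A_{\mathfrak m}/\mathfrak nA_{\mathfrak m}$ is $J_{\mathfrak m}/\mathfrak nJ_{\mathfrak m}$. Both local rings are regular, so this kernel is generated by a regular sequence. A lift of the sequence generates $J_{\mathfrak m}$ by Nakayama's lemma, and it is regular because $P$ is flat over $B$ \cite[Corollary to Theorem 22.5]{Mat}. Hence $A$ has projective dimension at most $\dim P$ over $P$, and it is perfect by (i).
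\end{proof}

Given a covering $\{U_i\}$ of $X$ and a finite nonempty set $I$ of indices, we write $j_I:U_I\to X$ for the inclusion of $\bigcap_{i\in I}U_i$.

\begin{prop}\label{prop:descent}
$\QCoh$ is a sheaf for the strong G-topology. In particular, for a finite admissible covering of $X$, every $M\in\QCoh(X)$ is a finite limit
\begin{equation}\label{eq:cech}
M\simeq\varprojlim_Ij_{I,*}j_I^*M .
\end{equation}
\end{prop}

\begin{proof}
Take first a finite covering of $X=\Spm(A)$ by affinoid subdomains, with $U_I=\Spm(A_I)$. Its augmented alternating \v Cech complex is exact by Tate's theorem \cite[Proposition 2.6]{GK}. So Lemma \ref{lem:algebra} gives $A\simeq\varprojlim_IA_I$ and $A_I\otimes_AA_J\simeq A_{I\cup J}$. The functor $\QCoh(X)\to\varprojlim_I\QCoh(U_I)$ has right adjoint $(M_I)_I\mapsto\varprojlim_IM_I$. Tensor products commute with finite limits, so
\[
M\simeq\varprojlim_I(A_I\otimes_AM),\qquad
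A_J\otimes_A\varprojlim_IM_I\simeq\varprojlim_IM_{I\cup J}\simeq M_J .
\]
Thus the unit and counit are equivalences, and $\QCoh$ is a sheaf on affinoids. The sheaf property passes to the right Kan extension, because the pullback of an admissible covering to an affinoid has a finite affinoid refinement.
\end{proof}

\begin{rmk}\label{rmk:local}
\begin{enumerate}[(i)]
\item Fix an admissible covering of $X$, and call an affinoid open \emph{small} if it lies in a member of the covering. A morphism of sheaves on $X$ which is an equivalence on all small affinoids is an equivalence. Indeed, descent gives this first on admissible opens of small affinoids, where intersections of affinoids are affinoid, and then on all admissible opens. In particular every sheaf is the right Kan extension of its restriction to small affinoids. This applies to $\QCoh$ and to the sheaves $U\mapsto\Hom_U(M|_U,N|_U)$.
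\item A finitely generated module over a dagger algebra $A$ defines an object of $\QCoh(\Spm(A))$. Resolving by finite free modules and using Lemma \ref{lem:algebra}(i), we see that $\Hom_A$ between such objects is the algebraic $R\Hom_A$, and that their restrictions to affinoid subdomains are the usual ones. Their mapping spaces are therefore discrete, and coherent sheaves form a full subcategory of $\QCoh(X)$.
\end{enumerate}
\end{rmk}

For $f:X\to Y$ and $t:Y'\to Y$ we always denote the projections from $X'=X\times_YY'$ by $f':X'\to Y'$ and $t':X'\to X$. There are the usual projection and base-change morphisms
\begin{equation}\label{eq:formulas}
f_*M\otimes N\to f_*(M\otimes f^*N),\qquad t^*f_*M\to f'_*t'^*M .
\end{equation}

\begin{prop}\label{prop:push}
Let $f$ be quasi-compact and separated, and let $t$ be smooth. Then $f_*$ preserves colimits and the morphisms \eqref{eq:formulas} are equivalences.
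\end{prop}

\begin{proof}
Suppose that $Y$ and $Y'$ are affinoid. If $X$ is affinoid too, then $f_*$ is restriction of scalars, and the claims follow from the associativity of $\otimes$ and Lemma \ref{lem:algebra}(ii). Otherwise choose a finite affinoid covering of $X$. Its intersections are affinoid, so \eqref{eq:cech} reduces us to the previous case.

For general $Y$, the functor $f^*$ is the limit of the pullbacks along $f^{-1}(V)\to V$, over the affinoid opens $V\subseteq Y$. We have just seen that their right adjoints commute with restriction in $V$. Hence $f_*$ is computed on each $V$ separately \cite[Corollary 4.7.4.18]{HA}. All the claims can now be checked on affinoids.
\end{proof}

\section{Pushforward with compact supports}\label{sec:supports}

From now on $f:X\to Y$ is separated. Nothing is assumed about $Y$.

\begin{defn}[{\cite[\S4.1]{Soo23}}]
Let $c(X/Y)$ be the poset of admissible opens $Z\subseteq X$ with two properties. First, $X\setminus Z$ is admissible open and its inclusion $i_Z$ into $X$ is quasi-compact. Second, $X$ has an admissible covering $\{X\setminus Z,Z'\}$ with $Z'$ quasi-compact over $Y$.
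\begin{enumerate}[(i)]
\item The morphism $f$ is \emph{exhaustible} if $c(X/Y)$ is an admissible covering of $X$.
\item An object $M\in\QCoh(X)$ is \emph{compactly supported} if $i_Z^*M\simeq0$ for some $Z\in c(X/Y)$.
\item The functor $f_!$ is the left Kan extension of the restriction of $f_*$ to compactly supported objects.
\end{enumerate}
\end{defn}

The poset $c(X/Y)$ is closed under finite unions,\footnote{The union is admissible because the complement of a quasi-compact open in an affinoid is admissible. By the Gerritzen--Grauert theorem such a complement is locally a finite intersection of finite unions of sets $\{|g|>1\}$; see \cite[7.3.5/1, 9.1.4/5]{BGR}.} so it is directed. Preimages under $t'$ carry $c(X/Y)$ into $c(X'/Y')$, so base change preserves exhaustibility and compact supports. Most of our work is done with a weaker support condition.

\begin{defn}
An object of $\QCoh(X)$ is \emph{confined} (over $Y$) if it has the form $j_*M'$, where $j:S\to X$ is the inclusion of an admissible open which is quasi-compact over $Y$.
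\end{defn}

Such a $j$ is quasi-compact, because $f$ is separated.

\begin{lem}\label{lem:confined}
Compactly supported objects are confined. If $M$ is confined and $t$ is smooth, then $M\otimes f^*N$ and $t'^*M$ are confined, and the morphisms \eqref{eq:formulas} are equivalences.
\end{lem}

\begin{proof}
Suppose that $i_Z^*M\simeq0$, and let $j:Z'\to X$ be the inclusion. By Proposition \ref{prop:push}, the morphism $M\to j_*j^*M$ is an equivalence on $Z'$ and both sides vanish on $X\setminus Z$. So it is an equivalence. For the other claims write $M=j_*M'$ and apply Proposition \ref{prop:push} to $j$ and to $fj$.
\end{proof}

\begin{prop}\label{prop:shriek}
Let $f$ be exhaustible. For $Z\in c(X/Y)$ put $\Gamma_ZM:=\operatorname{Fib}(M\to i_{Z,*}i_Z^*M)$.
\begin{enumerate}[(i)]
\item The object $\Gamma_ZM$ is compactly supported, $M\simeq\varinjlim_Z\Gamma_ZM$, and $f_!M\simeq\varinjlim_Zf_*\Gamma_ZM$.
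\item The functor $f_!$ preserves colimits. For smooth $t$, the equivalences \eqref{eq:formulas} on compactly supported objects extend to equivalences
\[
f_!M\otimes N\simeq f_!(M\otimes f^*N),\qquad t^*f_!M\simeq f'_!t'^*M .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i): By Proposition \ref{prop:push}, $\Gamma_ZM$ vanishes on $X\setminus Z$ and agrees with $M$ on $Z$. This gives the first two claims, since the $Z$ form a directed admissible covering. If $i_Z^*L\simeq0$, then any morphism $L\to M$ has a contractible space of lifts to $\Gamma_ZM$. So the $\Gamma_ZM$ are cofinal among the compactly supported objects over $M$, which gives the third claim.

(ii): With $j:Z'\to X$ as above, $f_*\Gamma_Z\simeq(fj)_*j^*\Gamma_Z$ preserves colimits by Proposition \ref{prop:push}. Hence so does $f_!$, and likewise $f'_!$. Now apply Lemma \ref{lem:confined} to $\Gamma_ZM$ and take the colimit over $Z$.
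\end{proof}

Thus $f_!$ has a right adjoint $f^!$. The \emph{canonical morphisms}
\begin{equation}\label{eq:canonical}
f^!1_Y\otimes f^*N\to f^!N,\qquad t'^*f^!N\to f'^!t^*N
\end{equation}
are adjoint to $f_!(f^!1_Y\otimes f^*N)\simeq f_!f^!1_Y\otimes N\to N$ and to $f'_!t'^*f^!N\simeq t^*f_!f^!N\to t^*N$. One says that $f^!$ \emph{commutes with restrictions} if the second is an equivalence whenever $t$ is the inclusion of an admissible open.

\section{Grothendieck duality}\label{sec:duality}

In this section $f:X\to Y$ is smooth and separated. Its relative dimension $d$ is a locally constant function on $X$, and shifts by $d$ are taken separately on the pieces where it is constant. We consider the invertible object
\[
D:=\omega_{X/Y}^{-1}[-d]\in\QCoh(X).
\]

\subsection{The duality morphism}

Let $p,q:X\times_YX\to X$ be the projections and let $\Delta$ be the diagonal. By Lemma \ref{lem:algebra}(iii), $\Delta$ is a regular closed immersion and $\Delta_*1$ is locally perfect, hence dualizable.

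Recall the fundamental local isomorphism \cite[III.7.2]{Har}. If an ideal $J$ of a Noetherian ring $R$ is locally generated by a regular sequence of length $d$, then $\operatorname{Ext}^i_R(R/J,R)$ vanishes for $i\ne d$. For $i=d$ it is canonically the $R/J$-dual of $\bigwedge^d(J/J^2)$, compatibly with flat base change. The conormal bundle of $\Delta$ is $\Omega^1_{X/Y}$, so by Remark \ref{rmk:local} these isomorphisms identify the dual of $\Delta_*1$ with $\Delta_*D$. Let
\[
\varepsilon:\Delta_*D\to1
\]
be the dual of $1\to\Delta_*1$.

For confined $M\in\QCoh(X)$ define
\begin{equation}\label{eq:eta}
\eta_M:\ D\otimes M\simeq p_*(\Delta_*D\otimes q^*M)\xrightarrow{\ \varepsilon\ }p_*q^*M\simeq f^*f_*M .
\end{equation}
The first equivalence is the projection formula for $\Delta$, and the second is Lemma \ref{lem:confined} with $t=f$. Applying $f^*$ and composing with $\eta_M$ gives the \emph{duality morphism}
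\[
\theta_{M,N}:\Hom_Y(f_*M,N)\to\Hom_X(D\otimes M,f^*N),
\]
natural in $M$ and in $N\in\QCoh(Y)$.

\begin{lem}\label{lem:eta}
\begin{enumerate}[(i)]
\item Under the equivalences \eqref{eq:formulas} we have $\eta_M\otimes f^*N\simeq\eta_{M\otimes f^*N}$ and, for smooth $t$, $t'^*\eta_M\simeq\eta_{t'^*M}$, naturally in $M$.
\item Let $j:V\to X$ be an admissible open which is quasi-compact over $Y$, and let $M\in\QCoh(V)$. Then $j^*\eta_{j_*M}$ is the morphism $\eta_M$ attached to $fj$.
\item Let $X=\Spm(A)$ and $Y=\Spm(B)$, and put $A^e:=A\otimes_BA$. Then $\varepsilon:D\to A^e$ is the $A^e$-dual of the multiplication $A^e\to A$, and $\eta_M$ is $\varepsilon\otimes_AM:D\otimes_AM\to A\otimes_BM$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): The morphism $1\to\Delta_*1$ commutes with smooth base change, hence so does its dual. The other arrows in \eqref{eq:eta} are projection and base-change morphisms, which are compatible with pasting of squares. All three arrows are $\QCoh(Y)$-linear, because all the pullback functors involved are.

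(ii): Restrict \eqref{eq:eta} to $V$, so that its middle terms are pushed forward from $V\times_YX$. There $q^*j_*M$ is the pushforward of $q^*M$ from $V\times_YV$. By the projection formula, tensoring with $\varepsilon$ may be done on $V\times_YV$, where $\varepsilon$ restricts to the morphism $\varepsilon$ attached to $fj$.

(iii): This restates the definitions, as $X\times_YX=\Spm(A^e)$ by Lemma \ref{lem:algebra}(ii).
\end{proof}

\subsection{Duality on an affinoid}

\begin{defn}
A \emph{chart} over $\Spm(B)$ is an affinoid $V=\Spm(A)$, smooth over $\Spm(B)$, together with a surjection of $B$-algebras $P:=B\langle T_1,\dots,T_n\rangle^\dagger\to A$. For $s\le1$ we put
\[
V(s)=\Spm(A_s):=\{x\in V:|T_i(x)|\le s\text{ for all }i\},\qquad P_s:=B\otimes_KW(s).
\]
\end{defn}

The number $n$ is arbitrary: the $T_i$ are generators and need not be coordinates. By Lemma \ref{lem:algebra}(ii) we have $A_s\simeq P_s\otimes_PA$.

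Fix a chart and two $B$-modules $M$ and $N$. For every $B$-module $L$ there is a natural morphism
\[
\lambda_L:L\otimes_B\iHom_B(M,N)\to\iHom_B(M,L\otimes_BN).
\]

\begin{lem}\label{lem:shrink}
For any radii $1\ge s_0>s_1>\cdots$, the morphism $\varinjlim_k\lambda_{A_{s_k}}$ is an equivalence.
\end{lem}

\begin{proof}
The $P$-modules $E$ for which $\varinjlim_k\lambda_{P_{s_k}\otimes_PE}$ is an equivalence form a thick subcategory. Since $A$ is perfect over $P$ by Lemma \ref{lem:algebra}(iii), it suffices to treat $E=P$.

Let $s>s'$ be consecutive radii. Let $Q$ be the Banach space with orthogonal basis $(\delta_\nu)_{\nu\in\mathbb N^n}$, where $\|\delta_\nu\|=s^{-|\nu|}$. Letting $\delta_\nu$ extract the coefficient of $T^\nu$ defines a bounded pairing $\mathrm{ev}:Q\otimes_KW(s)\to K$. The series
\[
c:=\sum_\nu T^\nu\otimes\delta_\nu
\]
converges in $K\langle T/\varrho\rangle\otimes_KQ$ for $s'<\varrho<s$, since its terms have norm $(\varrho/s)^{|\nu|}$. It thus defines $c:K\to W(s')\otimes_KQ$, and $(\mathrm{id}\otimes\mathrm{ev})\circ(c\otimes\mathrm{id})$ is the restriction $W(s)\to W(s')$. In other words, this restriction is trace-class. Let $\sigma$ be the composite
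\begin{align*}
\iHom_B(M,P_s\otimes_BN)&\xrightarrow{\ c\ }W(s')\otimes_KQ\otimes_K\iHom_B(M,W(s)\otimes_KN)\\
&\longrightarrow W(s')\otimes_K\iHom_B(M,Q\otimes_KW(s)\otimes_KN)\\
&\xrightarrow{\ \mathrm{ev}\ }P_{s'}\otimes_B\iHom_B(M,N).
\end{align*}
Moving a tensor factor inside $\iHom$ is natural and associative. Hence $\sigma\circ\lambda_{P_s}$ and $\lambda_{P_{s'}}\circ\sigma$ are homotopic to the morphisms induced by the restriction $P_s\to P_{s'}$.

Let $C_k$ be the cofiber of $\lambda_{P_{s_k}}$. By the first homotopy, $C_k\to C_{k+1}$ lifts to the target of $\lambda_{P_{s_{k+1}}}$. By the second, that target maps to zero in $C_{k+2}$. So each $C_k\to C_{k+2}$ is null, and $\varinjlim_kC_k\simeq0$.
\end{proof}

\begin{prop}\label{prop:local}
Let $V=\Spm(A)$ be a chart over $\Spm(B)$ and let $r<1$. For every $A_r$-module $M$ and every $B$-module $N$, the duality morphism
\[
\theta_{M,N}:\Hom_B(M,N)\to\Hom_A(D\otimes_AM,A\otimes_BN)
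\]
is an equivalence.
\end{prop}

\begin{proof}
Put $H:=\iHom_B(M,N)$, which is an $A_r$-module through $M$. If $L$ is an $A$-module, then $\lambda_L$ is a morphism of $A^e$-modules, with the first factor acting through $L$ and the second through $M$. Since $D$ is the dual of the perfect $A^e$-module $A$, we have
\begin{equation}\label{eq:vdb}
A\otimes_{A^e}-\ \simeq\ \iHom_{A^e}(D,-).
\end{equation}
Apply this functor to $\lambda_L$, using the left side on the source and the right side on the target. By the tensor-Hom adjunction we obtain a morphism
\[
\alpha_L:L\otimes_AH\to\iHom_A(D\otimes_AM,L\otimes_BN),
\]
natural in $L$.

\emph{The morphism $\alpha_A$ induces $\theta_{M,N}$.} For an $A^e$-module $E$, the equivalence \eqref{eq:vdb} identifies $E\to A\otimes_{A^e}E$ with precomposition by $\varepsilon$. By Lemma \ref{lem:eta}(iii), naturality in $E$ gives a commutative square
\[
\begin{tikzcd}
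A\otimes_BH \arrow[r,"\lambda_A"] \arrow[d,"\mathrm{act}"'] & {\iHom_A(A\otimes_BM,A\otimes_BN)} \arrow[d,"{-\circ\eta_M}"]\\
H \arrow[r,"\alpha_A"] & {\iHom_A(D\otimes_AM,A\otimes_BN).}
\end{tikzcd}
\]
Precompose with the unit $H\to A\otimes_BH$. The left arrow becomes the identity and the top arrow becomes extension of scalars. So $\alpha_A$ induces $\theta_{M,N}$ on mapping spectra.

\emph{For $r<s\le1$, the restriction $A\to A_s$ identifies $\alpha_A$ with $\alpha_{A_s}$.} On sources this holds because $H$ is an $A_r$-module and $A_s\otimes_AA_r\simeq A_r$. On targets we need $\iHom_A(D\otimes_AM,C)\simeq0$, where $C$ is the cofiber of $A\otimes_BN\to A_s\otimes_BN$. Apply \eqref{eq:cech} to the covering of $V$ by $V(s)$ and the affinoids $\{|T_i|\ge s\}$. Since $C$ vanishes on $V(s)$, it is a finite limit of objects pushed forward from affinoid subdomains $U$ disjoint from $V(r)$. For such $U$ we have $\mathcal O(U)\otimes_AA_r\simeq0$ by Lemma \ref{lem:algebra}(ii). So $D\otimes_AM$ vanishes on $U$, and the claim follows by adjunction.

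Now choose a strictly decreasing sequence of radii $s_k\in(r,1]$. Then
\[
\alpha_A\simeq\varinjlim_k\alpha_{A_{s_k}}\simeq A\otimes_{A^e}\varinjlim_k\lambda_{A_{s_k}},
\]
which is an equivalence by Lemma \ref{lem:shrink}.
\end{proof}

\subsection{The duality theorem}

We first apply Proposition \ref{prop:local} to open immersions.

\begin{lem}\label{lem:extend}
Let $Y=\Spm(B)$, and let $j:V=\Spm(A)\to X$ be an affinoid open with the structure of a chart over $Y$. Let $M$ be an $A_r$-module with $r<1$. Then restriction to $V$ gives an equivalence
\[
\Hom_X(j_*M,L)\xrightarrow{\ \sim\ }\Hom_V(M,j^*L)
\]
for every $L\in\QCoh(X)$.
\end{lem}

\begin{proof}
As $U$ runs over the admissible opens of $X$, the restrictions
\begin{equation}\label{eq:restrict}
\Hom_U((j_*M)|_U,L|_U)\to\Hom_{U\cap V}(M|_{U\cap V},L|_{U\cap V})
\end{equation}
form a morphism of sheaves. By Remark \ref{rmk:local}(i) we may take $U$ to be affinoid. Since $f$ is separated, $U\cap V$ is closed in $U\times_YV$. So it is affinoid, and the same functions $T_i$ make the open immersion $h:U\cap V\to U$ into a chart \emph{over $U$}. The object $M':=M|_{U\cap V}$ is a module over the algebra of $(U\cap V)(r)$, and $(j_*M)|_U\simeq h_*M'$ by Proposition \ref{prop:push}.

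The diagonal of $h$ is an isomorphism. So for $h$ we have $D=1$, and $\eta_{M'}$ is the inverse of the counit $h^*h_*M'\to M'$. Thus \eqref{eq:restrict} is the duality morphism $\theta_{M',L|_U}$ of $h$, and Proposition \ref{prop:local} applies.
\end{proof}

Recall that the separated morphism $f$ is \emph{partially proper} if $Y$ has an admissible affinoid covering $\{Y_i\}$ such that each $f^{-1}(Y_i)$ has admissible affinoid coverings $\{U_a\}$ and $\{V_a\}$ with $U_a\Subset_{Y_i}V_a$. As $f$ is smooth, the last condition says that $V_a$ can be made a chart over $Y_i$ in such a way that $U_a\subseteq V_a(r_a)$ for some $r_a<1$.\footnote{One may equally impose the condition on the associated rigid spaces. Affinoid generators can be perturbed into the dense subalgebra $\mathcal O(V_a)$, and a morphism of dagger algebras is surjective if its completion is \cite[Theorem 1.12(a)]{GK}.} Such coverings pull back to every affinoid open of $Y_i$.

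\begin{prop}\label{prop:global}
Let $f$ be smooth and partially proper. Then $\theta_{M,N}$ is an equivalence for every confined $M\in\QCoh(X)$ and every $N\in\QCoh(Y)$.
\end{prop}

\begin{proof}
For admissible opens $U\subseteq Y$, pulling back and composing with the restriction of $\eta_M$ defines a morphism of sheaves
\[
\Hom_U((f_*M)|_U,N|_U)\to\Hom_{f^{-1}(U)}\big((D\otimes M)|_{f^{-1}(U)},(f^*N)|_{f^{-1}(U)}\big).
\]
By Lemma \ref{lem:eta}(i), its value on $U$ is the duality morphism of $f^{-1}(U)\to U$. By Remark \ref{rmk:local}(i) we may therefore assume that $Y$ is affinoid, and that $X$ is admissibly covered by subsets $V(r)$, where $V\subseteq X$ is a chart over $Y$ and $r<1$.

The object $M$ is pushed forward from a quasi-compact open $S\subseteq X$. Cover $S$ by finitely many affinoids, each contained in some $V(r)$. By \eqref{eq:cech} applied on $S$, the object $M$ is a finite limit of objects $j_*M'$, where $j:V=\Spm(A)\to X$ is a chart and $M'$ is an $A_r$-module with $r<1$. The source and target of $\theta_{M,N}$ are exact in $M$, so we may assume that $M=j_*M'$. Then $D\otimes M\simeq j_*(j^*D\otimes M')$, and we consider
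\begin{align*}
\Hom_Y(f_*j_*M',N)&\xrightarrow{\ \theta_{M,N}\ }\Hom_X(j_*(j^*D\otimes M'),f^*N)\\
&\xrightarrow{\ j^*\ }\Hom_V(j^*D\otimes M',j^*f^*N).
\end{align*}
The second arrow is an equivalence by Lemma \ref{lem:extend}. The composite is the duality morphism of $V\to Y$ by Lemma \ref{lem:eta}(ii), and is an equivalence by Proposition \ref{prop:local}. Hence so is $\theta_{M,N}$.
\end{proof}

\begin{thm}\label{thm:duality}
Let $f:X\to Y$ be smooth, exhaustible and partially proper.
\begin{enumerate}[(i)]
\item There is a canonical equivalence $f^!\simeq\omega_{X/Y}[d]\otimes f^*$.
\item Let $t:Y'\to Y$ be smooth. Under (i), both morphisms \eqref{eq:canonical} become the evident equivalences.
\end{enumerate}
\end{thm}

\begin{proof}
(i): Let $M\in\QCoh(X)$. By Proposition \ref{prop:shriek}(i), the colimit of the $\eta_{\Gamma_ZM}$ is a natural morphism $\eta_M:D\otimes M\to f^*f_!M$, which agrees with \eqref{eq:eta} when $M$ is compactly supported. The induced morphism
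\[
\Hom_Y(f_!M,N)\to\Hom_X(D\otimes M,f^*N)
\]
is the limit of the $\theta_{\Gamma_ZM,N}$, so it is an equivalence by Proposition \ref{prop:global}. Put $G:=D^{-1}\otimes f^*=\omega_{X/Y}[d]\otimes f^*$. We have shown that $\eta$, viewed as a morphism $\mathrm{id}\to Gf_!$, is the unit of an adjunction $f_!\dashv G$. Let $\tau$ be its counit.

(ii): We treat both morphisms together. Let $(a,b)$ be the pair of functors $(t'^*,t^*)$, or the pair $(-\otimes f^*N,-\otimes N)$; in the second case put $f'=f$. Let $G'$ and $\eta'$ be attached to $f'$. We have the equivalence $\varphi:f'_!a\simeq bf_!$ of Proposition \ref{prop:shriek}(ii) and the evident equivalence $\gamma:aG\simeq G'b$. They satisfy
\[
G'\varphi\circ\eta'a\simeq\gamma f_!\circ a\eta .
\]
Indeed, this is Lemma \ref{lem:eta}(i) on compactly supported objects, and it follows in general by taking the colimit over $Z$. By definition the canonical morphism $aG\to G'b$ is adjoint to $b\tau\circ\varphi G$. It is therefore
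\[
G'b\tau\circ G'\varphi G\circ\eta'aG\ \simeq\ G'b\tau\circ\gamma f_!G\circ a\eta G\ \simeq\ \gamma\circ a(G\tau\circ\eta G)\ \simeq\ \gamma,
\]
by the naturality of $\gamma$ and a triangle identity. The first pair gives the second morphism of \eqref{eq:canonical}. The second pair, evaluated at $1_Y$, gives the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii), with the commutation with restrictions, is Theorem \ref{thm:duality}(ii). Part (ii) is the case $d=0$ of Theorem \ref{thm:duality}. The projection in (i) is smooth. The closed polydisks of radii $r<1$ show that it is partially proper. It is exhaustible, since we may take $Z$ and $Z'$ to be the open and closed polydisks of radius $r$ over $Y$. So Theorem \ref{thm:duality} applies, and $dT_1\wedge\dots\wedge dT_n$ trivializes $\omega_{X/Y}$.
\end{proof}

\begin{rmk}
Overconvergence played no part in the proof. With $K\langle T/s\rangle$ in place of $W(s)$, the same argument proves Theorem \ref{thm:duality} for rigid analytic varieties, with $f_!$ defined as in \S\ref{sec:supports}. We make no claim about the derived rigid spaces treated in \cite{Soo26}.
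\end{rmk}

\end{document}
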